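\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\n}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\uout}{u^{\rm out}}
\DeclareMathOperator{\hel}{hel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Minimal $Q$-harmonic maps on Carnot groups in infinitely many Hopf classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Carnot group of dimension $4k-1$ and homogeneous dimension $Q$. We prove that the scale invariant horizontal energy $\int_G|\nabla u|^Q$ has a continuous minimizer in infinitely many homotopy classes of maps into $\Sp^{2k}$. For $G=\R^3$ this is a theorem of Rivi\`ere. The proof rests on the fact that, on every such group, a large Hopf invariant can be produced with sublinear energy. We deduce this from a rank inequality over the field of fractions of the enveloping algebra.

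On Heisenberg groups we find the exact order of growth: the least energy with Hopf invariant $d$ is comparable to $|d|^{Q/(Q+2)}$. In dimension three the Euclidean exponent $3/4$ thus becomes $2/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A minimizing sequence for a scale invariant energy may break into pieces that live at different scales. The theory of Sacks and Uhlenbeck \cite{SU} therefore gives minimizers only in a generating set of a homotopy group, and this set can be small. For $n\ge3$, the $n$-energy of maps $\Sp^n\to\Sp^n$ has no minimizer of degree $d$ when $|d|\geq2$. The Hopf invariant behaves differently.

\begin{theorem}[Rivi\`ere \cite{R}]\label{th:R}
The least $3$-energy of maps $\Sp^3\to\Sp^2$ with Hopf invariant $d$ is comparable to $|d|^{3/4}$, and it is attained for infinitely many $d$.
\end{theorem}

In this paper the domain is sub-Riemannian. Gromov \cite[\S1.4, \S2.5]{G} began the study of homotopy classes of maps on Carnot--Carath\'eodory spaces in terms of the horizontal differential. For the critical energy there are two basic problems: to find the exponent in the bound of a homotopy invariant by the energy, and to decide which classes contain minimizers. To our knowledge, neither half of Theorem~\ref{th:R} had a counterpart on any non-abelian Carnot group.

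Let $G$ be a Carnot group of dimension $n\ge2$ and homogeneous dimension $Q$, and let $\nabla$ be the horizontal gradient. Let $\n\subset\R^M$ be a closed connected manifold. The energy
\[
E(u,U)=\int_U|\nabla u|^Q,\qquad E(u)=E(u,G),
\]
is invariant under left translations and dilations. We denote by $\mathcal C$ the set of continuous maps $u\colon G\cup\{\infty\}\cong\Sp^n\to\n$ with $\nabla u\in L^Q(G)$. For $\gamma\in\pi_n(\n)$ we set
\[
I(\gamma)=\inf\{E(u): u\in\mathcal C\text{ is freely homotopic to }\gamma\},
\]
and we call $\gamma$ \emph{attained} if the infimum is a minimum. If $n=4k-1$ and $\n=\Sp^{2k}$, we write $H(\gamma)$ for the Hopf invariant. Our main result is the following.

\begin{theorem}\label{th:main}
Let $G$ be any Carnot group of dimension $4k-1$, and let $\n=\Sp^{2k}$.
\begin{enumerate}
\item There are attained classes with arbitrarily large $|H(\gamma)|$.
\item If $G$ is a Heisenberg group, there is $K>1$ such that for every $t\ge1$ each of the intervals $[t,Kt]$ and $[-Kt,-t]$ contains the Hopf invariant of an attained class.
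\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} follows from two results. To state the first, give the vectors of the $j$-th layer of the Lie algebra the weight $j$. Let $\nu$ be the sum of the $2k$ largest weights in an adapted basis, so that $Q/2<\nu<Q$.

\begin{theorem}\label{th:growth}
Let $G$ and $\n$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item There are classes $\gamma_j$ with $|H(\gamma_j)|\to\infty$ and $I(\gamma_j)\lesssim|H(\gamma_j)|^{Q/(Q+1)}$.
\item Every class satisfies $I(\gamma)\gtrsim|H(\gamma)|^{Q/(2\nu)}$.
\item If $G$ is a Heisenberg group, then $Q=4k$, $2\nu=Q+2$, and
\[
I(\gamma)\approx|H(\gamma)|^{\frac{Q}{Q+2}}\qquad\text{whenever }H(\gamma)\neq0.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:dec}
Let $G$ and $\n$ be arbitrary, $\gamma\in\pi_n(\n)$ and $\eps>0$. Then $\gamma$ is a finite sum of nontrivial attained classes $\gamma_j$ with $\sum_jI(\gamma_j)\le I(\gamma)+\eps$. In particular, the attained classes generate $\pi_n(\n)$.
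\end{theorem}

The minimizers that we construct are H\"older continuous. The Cayley transform preserves the energy, so the statements on Heisenberg groups also hold on the standard CR spheres. For $G=\R^{4k-1}$ the exponents in Theorem~\ref{th:growth}(1) and (2) agree. We do not determine the exponent for a general Carnot group, and we do not decide whether every class is attained.

\subsection*{Outline and strategy of the proof}
In Sections~\ref{s:prel} and~\ref{s:cut} we cut a map in two along an annulus of small energy. For an almost minimizing map, either one side has little energy or the homotopy class splits. This gives regularity and Theorem~\ref{th:dec} in Section~\ref{s:exist}.

In Euclidean space, sublinear growth comes from filling two linked tubes with parallel fibers. In a Carnot group, the number of fibers that fit into a tube depends on its position relative to the horizontal distribution, and in general there is no supply of suitable submanifolds. We work with differential forms instead. The main new step is Proposition~\ref{pr:alg}: \emph{every} Carnot group of dimension $4k-1$ carries two linked exact $2k$-forms whose weights add up to more than $Q$. Section~\ref{s:maps} turns these forms into maps.

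In Section~\ref{s:lower} we prove the lower bound. It suffices to treat classes that do not split. Their almost minimizers have no necks, and can be smoothed at a scale $r(x)$ with $\int r^{-Q}\lesssim E$. Section~\ref{s:end} contains the proof of Theorem~\ref{th:main}.

\subsection*{Remarks on earlier work}
The alternative between attainment and splitting is due to Sacks and Uhlenbeck \cite{SU}. For the $n$-energy see \cite{DK,KNT}, and for recent min-max results see \cite{MMS}. Mazowiecka and Schikorra \cite{MS} proved the alternative for fractional energies. Like them, we obtain regularity from minimality in the homotopy class by hole filling, without using the Euler--Lagrange equation. Regularization, bubbling and H\"older continuity at the exponent $Q$ are already discussed in \cite[\S2.5]{G}, and we claim little novelty for Theorem~\ref{th:dec}.

The passage from sublinear growth to infinitely many minimizers is Rivi\`ere's idea. Lin and Yang \cite{LY} used it for the Faddeev model. For the sharp Riemannian inequality behind the exponent $3/4$, see \cite{WZ}. The weight filtration on forms comes from Rumin \cite{Ru1,Ru2}. The passage from forms to maps follows Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}, and is a simple instance of Manin's shadowing principle \cite{M}. For other aspects of subelliptic harmonic maps see \cite{JX,HS}.

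\subsection*{Notation}
We fix a left invariant frame $X_1,\dots,X_n$ adapted to the layers, with weights $\nu_1=1,\dots,\nu_n$ and dual coframe $\theta^1,\dots,\theta^n$. Thus $Q=\sum\nu_i$ and $\nabla u=(X_iu)_{\nu_i=1}$. The weight of $\theta^{i_1}\wedge\dots\wedge\theta^{i_p}$ is $\nu_{i_1}+\dots+\nu_{i_p}$, and $\xi_a$ is the component of weight $a$ of a form $\xi$. We say that $\xi$ has \emph{weight at least $b$} if $\xi_a=0$ for all $a<b$. Pointwise norms are taken in this frame.

The dilations are $\delta_t$. We use a smooth subadditive homogeneous norm $|\cdot|$ whose unit ball is a Euclidean ball \cite{HeS}. Balls $B(x,r)$ and annuli $\A(x;r,s)=B(x,s)\setminus B(x,r)$ refer to the distance $|x^{-1}y|$, and we omit the center when it is the origin. The mean of $u$ over $U$ is $u_U$, and $\Pi$ is the nearest point projection onto $\n$. Unless stated otherwise, constants in $\lesssim$ and $\approx$ depend only on $G$ and $\n$.

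\section{Preliminaries on homotopy classes and smoothing}\label{s:prel}

Let $U$ be a ball or an annulus, and let $U'$ be a neighborhood of $\overline U$. Since $n\geq2$, the set $U$ is connected. Jerison's inequality \cite{J} and a chain of balls give
\begin{equation}\label{eq:P}
\|u-u_U\|_{L^p(U)}\le C(U,U',p)\|\nabla u\|_{L^p(U')},\qquad1\le p<\infty.
\end{equation}
We use this in its translated and dilated forms. The maximal theorem and the Hardy--Littlewood--Sobolev inequality on $G$ can be found in \cite{FS}.

Let $\mathcal S\subset\mathcal C$ be the set of smooth maps that are constant outside a compact set.

\begin{lemma}\label{la:dense}
The infimum defining $I(\gamma)$ does not change if $\mathcal C$ is replaced by $\mathcal S$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal C$. Take a cutoff $\chi\in C_c^\infty(B(2))$ that equals $1$ on $B(1)$, and put $\chi_R=\chi\circ\delta_{1/R}$. The maps $\Pi(\chi_Ru+(1-\chi_R)u_{\A(R,2R)})$ converge to $u$ uniformly as $R\to\infty$. By \eqref{eq:P} they also converge in energy. Now average over small left translations, which commute with $\nabla$, and apply $\Pi$.
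\end{proof}

Fix $0\le\phi\in C_c^\infty(B(1/2))$ with $\int\phi=1$ and $\phi(0)>0$. For a smooth function $\rho\ge0$ define
\[
S_\rho u(x)=\int_Gu(x\,\delta_{\rho(x)}z)\,\phi(z)\,dz.
\]
Since $\delta_tz$ is polynomial in $t$, the operator $S_\rho$ preserves smoothness.

\begin{lemma}\label{la:smooth}
Let $u\colon G\to\n$ have finite energy and let $\rho=\rho(x)>0$. Put $m=\rho\,|\nabla u|_{B(x,\rho)}$, so that $m\lesssim E(u,B(x,\rho))^{1/Q}$. Then
\[
\dist(S_\rho u(x),\n)\lesssim m,\qquad|X_iS_\rho u(x)|\lesssim\big(\rho^{-\nu_i}+\rho^{-1}|X_i\rho|\big)\,m.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P}, the mean oscillation of $u$ on $B(x,\rho/2)$ is at most $Cm$. This gives the first estimate. The kernel of $S_\rho$ is $t^{-Q}\phi(\delta_{1/t}(x^{-1}y))$ with $t=\rho(x)$. Its derivatives along $X_i$ and in $t$ are $O(t^{-Q-\nu_i})$ and $O(t^{-Q-1})$, and they have integral zero in $y$. This gives the second estimate.
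\end{proof}

Hence there is $\eps_0>0$ with the following property. If $u\in\mathcal C$ is constant outside a compact set and $\rho$ is bounded, then
\begin{equation}\label{eq:hom}
\sup_xE(u,B(x,\rho(x)))\le2\eps_0\quad\Longrightarrow\quad t\mapsto\Pi S_{t\rho}u\ \text{ is a homotopy on }[0,1].
\end{equation}
If $u\in\mathcal S$ and $\rho$ is a large constant, then $S_\rho u$ is uniformly close to $u(\infty)$. So a map in $\mathcal S$ with $E(u)\le\eps_0$ is null-homotopic, and
\begin{equation}\label{eq:gap}
I(\gamma)\ge\eps_0\qquad\text{for }\gamma\ne0.
\end{equation}

\section{Cutting along annuli of small energy}\label{s:cut}

\begin{lemma}\label{la:cut}
After decreasing $\eps_0$, there is $C_0\geq2$ such that the following holds. Let $u\in\mathcal S$, $\A=\A(x;r,8r)$ and $e=E(u,\A)\le\eps_0$. Then there are $\uin,\uout\in\mathcal S$ such that
\begin{enumerate}
\item $\uin=u$ on $B(x,r)$, and $\uin$ is constant outside $B(x,8r)$;
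\item $\uout=u$ outside $B(x,8r)$, and $\uout$ is constant on $B(x,r)$;
\item $E(\uin,\A)\le C_0e$ and $E(\uout,\A)\le C_0e$;
\item $[u]=[\uin]+[\uout]$ in $\pi_n(\n)$, for suitable paths to the base point.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=1$. Choose a smooth function $0\le\rho\le\frac12$ supported in $\A(2,7)$ with $\rho=\frac12$ on $\A(3,6)$. Choose a cutoff $\chi$ supported in $\A(3,6)$ with $\chi=1$ on $\A(4,5)$. Set
\begin{equation}\label{eq:cut}
\tilde u=\Pi\big((1-\chi)S_\rho u+\chi\,u_{\A(2,7)}\big).
\end{equation}
By \eqref{eq:P}, we have $|S_\rho u-u_{\A(2,7)}|\lesssim e^{1/Q}$ on $\A(3,6)$. Together with \eqref{eq:hom}, this shows that $\tilde u$ is well defined and homotopic to $u$ when $\eps_0$ is small.

Where $\rho>0$, Lemma~\ref{la:smooth} bounds $|\nabla S_\rho u|$ by a multiple of the maximal function of $|\nabla u|\mathbf 1_{\A}$. Where $\rho=0$, we have $\nabla S_\rho u=\nabla u$ almost everywhere. Therefore $E(\tilde u,\A)\lesssim e$.

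The map $\tilde u$ equals a constant $p$ on $\A(4,5)$. Let $\uin$ be $\tilde u$ on $B(5)$ and $p$ elsewhere. Let $\uout$ be $p$ on $B(5)$ and $\tilde u$ elsewhere. Collapsing the sphere $\partial B(5)$ gives (4).
\end{proof}

We put $\eps_1=\eps_0/C_0$. A class $\gamma$ is called \emph{$\sigma$-split} if
\[
\gamma=\gamma_1+\gamma_2,\qquad\gamma_1,\gamma_2\neq0,\qquad I(\gamma_1)+I(\gamma_2)\le I(\gamma)+\sigma.
\]
This notion is invariant under the action of $\pi_1(\n)$, because $I$ is. If $\sigma\le\eps_0/2$, then \eqref{eq:gap} gives
\begin{equation}\label{eq:drop}
I(\gamma_i)\le I(\gamma)-\eps_0/2,\qquad i=1,2.
\end{equation}

\begin{lemma}\label{la:tri}
In Lemma~\ref{la:cut}, assume that $u$ represents $\gamma$ and that $E(u)\le I(\gamma)+\kappa$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\uout$ represents $\gamma$, and $E(u,B(x,8r))\le C_0e+\kappa$;
\item[(b)] $\uin$ represents $\gamma$, and $E(u,G\setminus B(x,r))\le C_0e+\kappa$;
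\item[(c)] $\gamma$ is $(2C_0e+\kappa)$-split.
\end{enumerate}
If $E(u,B(x,8r))\le\eps_1$, then {\rm(a)} holds. If $E(u,G\setminus B(x,r))\le\eps_1$, then {\rm(b)} holds.
\end{lemma}

\begin{proof}
If $\uin$ is null-homotopic, then $\uout$ represents $\gamma$, and
\[
I(\gamma)\le E(\uout)\le E(u)-E(u,B(x,8r))+C_0e.
\]
This is (a). In the same way, (b) holds if $\uout$ is null-homotopic. Otherwise (c) follows from $E(\uin)+E(\uout)\le E(u)+2C_0e$. The last two hypotheses imply $E(\uin)\le\eps_0$ and $E(\uout)\le\eps_0$, respectively.
\end{proof}

\section{Existence and regularity of minimizers}\label{s:exist}

\begin{proposition}\label{pr:att}
Assume that $\gamma\neq0$ is not $\sigma$-split for some $\sigma>0$. Then $\gamma$ is attained by a H\"older continuous map.
\end{proposition}

\begin{proof}
Let $u_j\in\mathcal S$ be a minimizing sequence. As in Lions' concentration-compactness method, we translate and dilate so that
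\begin{equation}\label{eq:norm}
E(u_j,B(1))=\sup_xE(u_j,B(x,1))=\eps_1.
\end{equation}
After passing to a subsequence, $u_j\to u$ in $L^1_{\rm loc}$ and almost everywhere, and $\nabla u_j\rightharpoonup\nabla u$ in $L^Q$. We may also assume that the limits $m_l=\lim_jE(u_j,B(8^l))$ exist for all integers $l\geq0$. Define $a>0$ by $8^{-Qa}=1-1/C_0$.

\smallskip
\textsc{Step 1.} \emph{H\"older continuity.}
If $8r\le1$, then case (a) of Lemma~\ref{la:tri} applies by \eqref{eq:norm}. It gives
\[
E(u_j,B(x,r))\le8^{-Qa}E(u_j,B(x,8r))+o(1).
\]
We iterate finitely many times and let $j\to\infty$. This yields
\begin{equation}\label{eq:small}
E(u,B(x,r))\lesssim r^{Qa}\qquad\text{for }x\in G,\ r\le1.
\end{equation}
By \eqref{eq:P} and Campanato's telescoping argument, $u$ is H\"older continuous.

\smallskip
\textsc{Step 2.} \emph{Continuity at infinity.}
The numbers $e_l=m_{l+1}-m_l$ tend to zero. Fix $l$ so large that $2C_0e_l<\min\{\sigma,\eps_1\}$, and cut $u_j$ along $\A(8^l,8^{l+1})$. For large $j$, case (c) is excluded by hypothesis and case (a) by \eqref{eq:norm}. So (b) holds.

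In the limit, $\tau_l=I(\gamma)-m_l$ satisfies $\tau_l\le C_0(\tau_l-\tau_{l+1})$, that is, $\tau_{l+1}\le8^{-Qa}\tau_l$. Hence
\[
E(u,G\setminus B(R))\le C(u)R^{-Qa}\qquad\text{for }R\geq1.
\]
Let $|x|=R$ be large and $r\le R/4$. By this bound and \eqref{eq:small}, the mean oscillation of $u$ on $B(x,r)$ is $O(\min\{r^a,R^{-a}\})$. Summing over dyadic $r$ and using \eqref{eq:P} on an annulus, we get
\[
|u(x)-u_{\A(R/2,2R)}|=O(R^{-a}\log R).
\]
By \eqref{eq:P} again, the means $u_{\A(R/2,2R)}$ change by $O(R^{-a})$ when $R$ is multiplied by a factor in $[1,2]$. So they converge, and $u\in\mathcal C$.

\smallskip
\textsc{Step 3.} \emph{The class of the limit.}
Keep $l$ as in Step 2, so that $\uin_j$ represents $\gamma$ for large $j$. The maps $\uin_j$ are constant outside a fixed ball. They converge almost everywhere to the continuous map $v_l$ obtained by applying the construction \eqref{eq:cut} to $u$. Therefore $S_1\uin_j\to S_1v_l$ uniformly.

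On unit balls, $\uin_j$ and $v_l$ have energy at most $2\eps_0$. By \eqref{eq:hom}, $v_l$ represents $\gamma$. Since $u$ is continuous at infinity, $v_l\to u$ uniformly as $l\to\infty$. So $u$ represents $\gamma$, and $E(u)\le I(\gamma)$ by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
We use induction on $\lfloor2I(\gamma)/\eps_0\rfloor$. There is nothing to prove if $\gamma$ is trivial or attained. Otherwise, by Proposition~\ref{pr:att}, $\gamma$ is $\sigma$-split with $\sigma=\min\{\eps/3,\eps_0/2\}$. By \eqref{eq:drop}, we can apply the induction hypothesis to both summands, with $\eps/3$ in place of $\eps$.
\end{proof}

\section{Linked forms of large weight}\label{s:forms}

From now on $n=4k-1$ and $\n=\Sp^{2k}$. For smooth compactly supported $(2k-1)$-forms we define the symmetric bilinear form
\[
\hel(\alpha,\alpha')=\int_G\alpha\wedge d\alpha',\qquad\hel(\alpha)=\hel(\alpha,\alpha).
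\]

\begin{proposition}\label{pr:alg}
There are an integer $b$ and smooth $(2k-1)$-forms $\alpha_1,\alpha_2$ supported in $B(1)$ such that $d\alpha_1$ has weight at least $b$, $d\alpha_2$ has weight at least $Q+1-b$, and $\hel(\alpha_1,\alpha_2)\neq0$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$ and put $p=2k-1$. The left invariant differential operators form the enveloping algebra $\mathcal U$ of $\mathfrak g$. This is a left and right Noetherian domain. So it has a skew field of fractions $\mathcal D$, in which finitely many elements have a common denominator on either side \cite[\S3.6]{D2}.

In the left invariant coframe, the exterior derivative on $p$-forms is a matrix with entries in $\mathcal U$:
\[
d=d_0+\sum_i\theta^i\wedge X_i.
\]
The constant matrix $d_0$ is the differential of Lie algebra cohomology, and it preserves weights. The other terms raise weights. We let $d$ act on columns with entries in $\mathcal D$. It is then a linear map of right $\mathcal D$-vector spaces.

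\smallskip
\textsc{Step 1.} \emph{We have $\rk_{\mathcal D}d>\rk d_0$.}
The kernel $\mathfrak h$ of $\theta^1$ is an ideal. We identify $\Lambda^p\mathfrak h^*$ with the span of the monomials that do not contain $\theta^1$. The Lie derivative along $X_1$ acts on this space as a nilpotent constant matrix $Z$, which commutes with the differential $d_{\mathfrak h}$ of $\mathfrak h$.

The block of $d$ from $\Lambda^p\mathfrak h^*$ to $\theta^1\wedge\Lambda^p\mathfrak h^*$ is $X_1+Z$. It has the inverse $\sum_j(-Z)^jX_1^{-j-1}$ over $\mathcal D$. Hence $\rk_{\mathcal D}d\ge\dim\Lambda^p\mathfrak h^*$.

On the other hand, for $\zeta\in\Lambda^p\mathfrak h^*$ and $\zeta'\in\Lambda^{p-1}\mathfrak h^*$,
\[
d_0(\zeta+\theta^1\wedge\zeta')=d_{\mathfrak h}\zeta+\theta^1\wedge(Z\zeta-d_{\mathfrak h}\zeta').
\]
It follows that
\[
\rk d_0=\rk d_{\mathfrak h}|_{\Lambda^p}+\rk d_{\mathfrak h}|_{\Lambda^{p-1}}+\rk Z|_{H^p(\mathfrak h)}.
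\]
If we replace the last term by $\dim H^p(\mathfrak h)$, the sum becomes $\dim\Lambda^p\mathfrak h^*$. By a theorem of Dixmier \cite{D1}, a nilpotent Lie algebra has nonzero cohomology in every degree from zero to its dimension. So $H^p(\mathfrak h)\ne0$, and the nilpotent map $Z$ is not surjective on it. Thus $\rk d_0<\dim\Lambda^p\mathfrak h^*$.

\smallskip
\textsc{Step 2.} \emph{A differential that jumps in weight.}
Let $F^b$ denote the columns of weight at least $b$, in degree $p$ or $p+1$. Suppose that $F^b\cap\operatorname{im}d=d(F^b)$ for all $b$. The image of $d(F^b)$ in $F^b/F^{b+1}$ is the image of the block of $d_0$ of weight $b$. Summing the dimensions over $b$ would give $\rk_{\mathcal D}d=\rk d_0$, contrary to Step 1.

So there are $b$ and a column $P$ with $dP\in F^b\setminus d(F^b)$. Choose a row $R$ that vanishes on $d(F^b)$ and satisfies $R\,dP\ne0$. We multiply $P$ on the right and $R$ on the left by common denominators. Then $P$ and $R$ have entries in $\mathcal U$, and these properties persist.

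\smallskip
\textsc{Step 3.} \emph{The forms.}
Now $R\,dP$ is a nonzero left invariant differential operator. Choose $f,g\in C_c^\infty(B(1))$ with $\int g\,(R\,dP)f\ne0$. Put $\alpha_1=Pf$. Then $d\alpha_1$ has weight at least $b$.

Integration by parts defines a $p$-form $\alpha_2$, supported in $B(1)$, with
\[
\int\alpha_2\wedge\xi=\int g\,R\xi\qquad\text{for all smooth $2k$-forms }\xi.
\]
In particular $\hel(\alpha_2,\alpha_1)\ne0$. For every smooth $p$-form $\zeta$ of weight at least $b$,
\[
\int d\alpha_2\wedge\zeta=\int\alpha_2\wedge d\zeta=\int g\,R\,d\zeta=0.
\]
The wedge product pairs weight $a$ perfectly with weight $Q-a$. So $(d\alpha_2)_a=0$ for all $a\le Q-b$.
\end{proof}

On Heisenberg groups we gain one more unit of weight, and both signs occur.

\begin{lemma}\label{la:heis}
Let $G$ be the Heisenberg group of dimension $4k-1$. There are $(2k-1)$-forms $\alpha_\pm$ supported in $B(1)$ such that $d\alpha_\pm$ has weight $2k+1$ and $\pm\hel(\alpha_\pm)>0$.
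\end{lemma}

\begin{proof}
The condition on the supports can be arranged by a dilation. Put $\ell=2k-1$. In coordinates $(x,y,t)\in\R^\ell\times\R^\ell\times\R$ we use
\[
X_i=\partial_{x_i},\qquad Y_i=\partial_{y_i}+x_i\partial_t,\qquad T=\partial_t,\qquad\theta=dt-\sum x_i\,dy_i.
\]
A $2k$-form has weight $2k+1$ exactly when it is divisible by $\theta$. Let $\mathbf x=dx_1\wedge\dots\wedge dx_\ell$ and $\mathbf x_i=\iota_{X_i}\mathbf x$, and define $\mathbf y$ and $\mathbf y_i$ in the same way. Then $d\theta\wedge\mathbf x_i=dy_i\wedge\mathbf x$ and $d\theta\wedge\mathbf y_i=-dx_i\wedge\mathbf y$.

For $f,g\in C_c^\infty(G)$ it follows that
\[
\alpha_f=f\mathbf x-\theta\wedge\sum_i(Y_if)\mathbf x_i,\qquad\alpha^g=g\mathbf y+\theta\wedge\sum_i(X_ig)\mathbf y_i
\]
have differentials divisible by $\theta$. Explicitly,
\[
d\alpha_f=\theta\wedge\Big(\big(Tf+\sum_iX_iY_if\big)\mathbf x+\sum_{i,j}(Y_jY_if)\,dy_j\wedge\mathbf x_i\Big).
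\]

If $\ell\ge3$, every term in the bracket contains some $dx_i$. So $\hel(\alpha_f)=0$, and likewise $\hel(\alpha^g)=0$. Moreover,
\[
\hel(\alpha^g,\alpha_f)=\pm\int g\,\Big(Tf+\sum_iX_iY_if\Big),
\]
which is nonzero for suitable $f$ and $g$. Then $\alpha_f+\alpha^g$ and $\alpha_f-\alpha^g$ give the two signs.

If $\ell=1$, we orient $G$ by $dx\wedge dy\wedge\theta$. Integration by parts gives
\[
\hel(\alpha_f+\alpha^g)=\int(Xg-Yf)^2-2\int f\,Tg.
\]
This is positive if $f=0$ and $g\ne0$. For the other sign take
\[
f=\chi e^{-x^2/2}\cos t,\qquad g=\chi e^{-x^2/2}\sin t,\qquad\chi=\chi_0(x/L,y/L,t/L),
\]
where $\chi_0$ is a cutoff equal to $1$ near the origin. In $Xg-Yf$ all terms cancel except those in which $\chi$ is differentiated. So the first integral stays bounded as $L\to\infty$. The second term equals $-\int\chi^2e^{-x^2}\approx-L^2$.
\end{proof}

\section{Maps with large Hopf invariant}\label{s:maps}

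Let $\omega$ be a volume form on $\Sp^{2k}$ with integral one. Let $f$ be a locally Lipschitz map that is constant outside a compact set. Whitehead's formula reads $H(f)=\int\beta\wedge f^*\omega$, where $\beta$ is any primitive of $f^*\omega$ on $G$.

The Riemannian metric for which $X_1,\dots,X_n$ are orthonormal has bounded geometry. So $G$ has a triangulation of bounded valence whose simplices are uniformly bi-Lipschitz to the standard one \cite{At,Bo}. We order its vertices and write $\partial^*$ for the simplicial coboundary.

We need the de Rham theorem with bounds, for flat forms in the sense of Whitney, that is, bounded forms with bounded differential.

\begin{quote}
If $\xi$ is a closed flat form and $c$ is a bounded cochain with $\int_\Delta\xi=\partial^*c(\Delta)$ for all simplices $\Delta$ of the relevant dimension, then $\xi=d\beta$ with $\|\beta\|_\infty\lesssim\|\xi\|_\infty+\|c\|_\infty$.
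\end{quote}

This is the usual \v Cech--de Rham argument for the cover by open stars. Its operators are bounded in $L^\infty$, because only finitely many shapes of stars occur and the barycentric coordinates are Lipschitz. See also \cite{GKS} and \cite[\S2]{M}.

\begin{proposition}\label{pr:real}
There is an integer $q=q(k)\ge1$ such that the following holds. Let $L\geq1$, and let $\alpha$ be a smooth $(2k-1)$-form supported in $B(L)$ with $|d\alpha|\le\Lambda$. Then there is $f\in\mathcal C$ with
\[
E(f)\le C(\Lambda)L^Q,\qquad|H(f)-q^2\hel(\alpha)|\le C(\Lambda)L^Q.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\Lambda$. For each $(2k-1)$-simplex $\Delta$, let $s(\Delta)$ be an integer nearest to $\int_\Delta\alpha$, and put $c(\Delta)=s(\Delta)-\int_\Delta\alpha$. Then $|c|\le\frac12$. By Stokes' theorem, the integer cocycle $z=\partial^*s$ satisfies
\[
z(\Delta)=\int_\Delta d\alpha+\partial^*c(\Delta).
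\]
Hence $z$ is bounded.

We construct $f$ by induction on the skeleta. Send the $(2k-1)$-skeleton to a base point, and map each $2k$-simplex $\Delta$ onto $\Sp^{2k}$ with degree $z(\Delta)$. Since $\partial^*z=0$, this map extends to the $(2k+1)$-skeleton.

Suppose that the map is defined on the $j$-skeleton, where $2k<j\le4k-2$. The group $\pi_j(\Sp^{2k})$ has finite order $q_j$ by Serre's theorem, and it consists of suspensions by Freudenthal's theorem. So composition with a smooth based self-map of $\Sp^{2k}$ of degree $q_j$ annihilates this group. After this composition, the map extends to the $(j+1)$-skeleton. Put $q=\prod q_j$, with $q=1$ if $k=1$.

At each stage, the boundary values on a simplex, read in its standard coordinates, belong to a finite list that depends only on the bound for $z$. We fix one Lipschitz extension for each member of the list, and we extend constants by constants. The resulting map $f$ has bounded Lipschitz constant and is constant outside $B(CL)$. Therefore $E(f)\lesssim L^Q$.

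The closed flat form $\xi=f^*\omega-q\,d\alpha$ has integral $q\,\partial^*c(\Delta)$ over each $2k$-simplex $\Delta$. So $\xi=d\beta$ with $\|\beta\|_\infty\lesssim1$. By Whitehead's formula and integration by parts,
\[
H(f)=\int(q\alpha+\beta)\wedge f^*\omega=q^2\hel(\alpha)+q\int d\alpha\wedge\beta+\int\beta\wedge f^*\omega.
\]
The last two integrands are bounded and supported in $B(CL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}(1) and of the upper bound in (3)]
If $d\alpha$ has weight at least $b$, then the differential of $L^b\delta_{1/L}^*\alpha$ is bounded uniformly for $L\geq1$. With the forms of Proposition~\ref{pr:alg}, set
\[
\alpha_L^\pm=L^b\delta_{1/L}^*\alpha_1\pm L^{Q+1-b}\delta_{1/L}^*\alpha_2.
\]
Then
\[
\hel(\alpha^+_L)-\hel(\alpha^-_L)=4L^{Q+1}\hel(\alpha_1,\alpha_2).
\]
For large $L$ and one of the two signs, Proposition~\ref{pr:real} gives a map with $E(f)\lesssim L^Q$ and $|H(f)|\gtrsim L^{Q+1}$. This proves (1).

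Now let $G$ be a Heisenberg group. The homomorphism $H$ has finite kernel, so we may assume that $|H(\gamma)|$ is large. Choose the sign in Lemma~\ref{la:heis} and the number $L$ so that
\[
q^2L^{Q+2}\hel(\alpha_\pm)=H(\gamma).
\]
Apply Proposition~\ref{pr:real} to $L^{2k+1}\delta_{1/L}^*\alpha_\pm$. We obtain $f$ with $E(f)\lesssim L^Q$ and $|H(\gamma-[f])|\lesssim L^Q$. Hence $\gamma-[f]$ is a sum of $O(L^Q)$ elements of a fixed finite set.

The function $I$ is subadditive. Indeed, given two maps in $\mathcal S$, we can rotate them to have the same value at infinity and translate them to have disjoint supports. Thus $I(\gamma)\lesssim L^Q\approx|H(\gamma)|^{Q/(Q+2)}$.
\end{proof}

\section{Lower bound for the energy}\label{s:lower}

The following covering lemma takes the place of a global Lipschitz bound.

\begin{lemma}\label{la:count}
Let $\mu$ be a finite measure on $G$ and let $\eta>0$. For $t>0$, let $W_t$ be a finite $100t$-separated set such that
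\[
\mu(B(x,t))\geq\eta\quad\text{and}\quad\mu(\A(x;4t,32t))\geq\eta\qquad\text{for all }x\in W_t.
\]
Then $\sum_{l\ge1}\#W_{100^{-l}}\le\mu(G)/\eta$.
\end{lemma}

\begin{proof}
Define
\[
\Phi(t)=\inf_P\Big\{\eta\,\#P+\mu\Big(G\setminus\bigcup_{p\in P}B(p,t)\Big)\Big\},
\]
where $P$ runs over the finite subsets of $G$. Clearly $0\le\Phi\le\mu(G)$. It suffices to show that $\Phi(100t)\le\Phi(t)-\eta\,\#W_t$, since the sum then telescopes.

Given $P$, for each $x\in W_t$ remove the points of $P\cap B(x,33t)$ and insert $x$. The balls $B(x,33t)$ are disjoint. The new balls of radius $100t$ cover the old balls of radius $t$, and they cover each $B(x,32t)$.

No ball of radius $t$ meets both $B(x,t)$ and $\A(x;4t,32t)$. Each of these two sets either met an old ball whose center we removed, or was entirely uncovered. In both cases we save at least $\eta$. So at each $x\in W_t$ we save $2\eta$ and pay $\eta$.
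\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}(2)]
Put $\lambda=2\nu/Q>1$. We must show that $|H(\gamma)|\le CI(\gamma)^\lambda$.

\smallskip
\textsc{Step 1.} \emph{Reduction to classes that do not split.}
Choose $0<\sigma\le\eps_0/2$ with $(2\eps_0-\sigma)^\lambda\ge2\eps_0^\lambda$. By monotonicity in each variable,
\[
(s+t-\sigma)^\lambda\ge s^\lambda+t^\lambda\qquad\text{for all }s,t\ge\eps_0.
\]
So if the desired inequality holds for the two summands of a $\sigma$-split class, then it holds for that class with the same constant. By \eqref{eq:drop} and induction, we may assume that $\gamma\neq0$ is not $\sigma$-split.

Put $\eta=\min\{\sigma,\eps_1\}/(2C_0+1)$. Let $u\in\mathcal S$ represent $\gamma$ with $E(u)\le I(\gamma)+\eta$, and write $\mu=|\nabla u|^Q\,dx$. By Lemma~\ref{la:tri},
\begin{equation}\label{eq:neck}
\mu(B(x,r))>\eps_1\ \text{ and }\ \mu(G\setminus B(x,r))>\eps_1\quad\Longrightarrow\quad\mu(\A(x;r,8r))>\eta.
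\end{equation}
The measure $\mu$ has bounded density and $\mu(G)>\eps_1$. So we can translate and dilate to obtain
\begin{equation}\label{eq:out}
\mu(G\setminus B(1))\le\eps_1,\qquad\mu(G\setminus B(x,\tfrac12))>\eps_1\quad\text{for all }x.
\end{equation}

\smallskip
\textsc{Step 2.} \emph{The smoothing scale.}
The function
\[
r(x)=\sup\{r\le1:\mu(B(x,r))\le\eps_1\}
\]
is positive and $1$-Lipschitz. For $t=100^{-l}$ with $l\geq1$, let $W_t$ be a maximal $100t$-separated subset of the bounded set $\{r<t\}$. Then $|\{r<t\}|\lesssim t^Q\#W_t$.

If $x\in W_t$, then $\mu(B(x,t))>\eps_1$. By \eqref{eq:out} and \eqref{eq:neck}, applied with radius $4t$, also $\mu(\A(x;4t,32t))>\eta$. Lemma~\ref{la:count} and \eqref{eq:gap} now give
\begin{equation}\label{eq:r}
\int_{B(9)}r^{-Q}\lesssim1+\sum_{l\ge1}\#W_{100^{-l}}\lesssim I(\gamma).
\end{equation}

\smallskip
\textsc{Step 3.} \emph{A regular representative.}
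For a small constant $c>0$, the function
\[
\rho(x)=c\int_G\phi\big(\delta_{1/r(y)}(y^{-1}x)\big)\,r(y)^{1-Q}\,dy
\]
is smooth and satisfies $r\lesssim\rho\le r$ and $|X_i\rho|\lesssim r^{1-\nu_i}$. This is because only points $y$ with $r(y)\approx r(x)$ contribute to the integral.

Cut $u$ along $\A(1,8)$. By \eqref{eq:out} and Lemma~\ref{la:tri}, the map $\uin$ represents $\gamma$. Moreover,
\[
E(\uin,B(x,\rho(x)))\le\eps_1+C_0\eps_1\le2\eps_0.
\]
By \eqref{eq:hom}, the map $f=\Pi S_\rho\uin$ also represents $\gamma$. It is constant outside $B(9)$, and Lemma~\ref{la:smooth} gives $|X_if|\lesssim r^{-\nu_i}$.

Therefore $|(f^*\omega)_a|\le h^a$ for all $a$, where $h=Cr^{-1}\mathbf 1_{B(9)}$. Lemma~\ref{la:HLS} and \eqref{eq:r} yield $|H(\gamma)|\lesssim I(\gamma)^\lambda$.
\end{proof}

On the Heisenberg group $\nu=2k+1$, so this also proves the lower bound in Theorem~\ref{th:growth}(3).

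\section{Existence of minimizers in infinitely many Hopf classes}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) Suppose that $|H|\le H_0$ on all attained classes. By Theorem~\ref{th:dec} and \eqref{eq:gap}, every $\gamma$ is a sum of at most $(I(\gamma)+1)/\eps_0$ attained classes. Hence
\[
|H(\gamma)|\le H_0(I(\gamma)+1)/\eps_0.
\]
This contradicts Theorem~\ref{th:growth}(1).

(2) Put $\vartheta=Q/(Q+2)$. Every even integer $d>0$ is the Hopf invariant of some class. By Theorems~\ref{th:dec} and~\ref{th:growth}(3), there are attained classes with Hopf invariants $d_j$ such that
\[
\sum_jd_j=d,\qquad\sum_j|d_j|^\vartheta\lesssim d^\vartheta.
\]
Let $d_*=\max_jd_j$. Then $d_*\lesssim d$, and
\[
d\le\sum_{d_j>0}d_j\le d_*^{1-\vartheta}\sum_j|d_j|^\vartheta\lesssim d_*^{1-\vartheta}d^\vartheta.
\]
Thus $d_*\approx d$, which proves the claim for the positive intervals. The same argument applies to negative $d$.
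\end{proof}

\appendix
\section{An estimate for the helicity}

We use Cartan's homotopy formula, averaged over right translations. For related homotopy operators on Heisenberg groups see \cite{BFP}.

\begin{lemma}\label{la:HLS}
Let $\xi$ be a smooth closed $2k$-form with compact support. Assume that $|\xi_a|\le h^a$ for all $a$, where $h\in L^Q(G)$. Then $\xi$ has a smooth primitive $\beta$ with
\[
\Big|\int\beta\wedge\xi\Big|\lesssim\Big(1+\int h^Q\Big)^{2\nu/Q}.
\]
\end{lemma}

\begin{proof}
For $z\in\A(1,2)$, let $R_t$ be right multiplication by $\delta_tz$. Let $V_t$ be the left invariant vector field that equals $\partial_t\delta_tz$ at the point $\delta_tz$. Then $\partial_tR_t^*\xi=dR_t^*\iota_{V_t}\xi$. On any compact set, $R_t^*\xi$ vanishes for large $t$.

Take a smooth probability density $\psi$ supported in $\A(1,2)$. It follows that
\[
\beta=-\int_G\psi(z)\int_0^\infty R_t^*\iota_{V_t}\xi\,dt\,dz
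\]
is a primitive of $\xi$.

By homogeneity, the coefficient of $X_j$ in $V_t$ is $O(t^{\nu_j-1})$. The coefficient of $X_j$ in $(R_t)_*X_i$ is $O(t^{\nu_j-\nu_i})$, and it vanishes if $\nu_j<\nu_i$. Hence
\[
|(R_t^*\iota_{V_t}\xi)_c(x)|\lesssim\sum_{a>c}t^{a-c-1}|\xi_a(x\,\delta_tz)|.
\]
We substitute $y=x\,\delta_tz$ and integrate in $t$. This gives
\[
|\beta_c(x)|\lesssim\sum_{a>c}\int_G|x^{-1}y|^{a-c-Q}h(y)^a\,dy.
\]
Only the products $\beta_{Q-b}\wedge\xi_b$ contribute to $\beta\wedge\xi$, and the weights of $2k$-forms are at most $\nu<Q$. Therefore
\[
\Big|\int\beta\wedge\xi\Big|\lesssim\sum_{\substack{a,b\le\nu\\a+b>Q}}\iint\frac{h(y)^ah(x)^b}{|x^{-1}y|^{2Q-a-b}}\,dx\,dy\lesssim\sum_{\substack{a,b\le\nu\\a+b>Q}}\|h\|_{L^Q}^{a+b}.
\]
The last step is the Hardy--Littlewood--Sobolev inequality with exponents $Q/a$ and $Q/b$. It applies because both exponents exceed one and $0<2Q-a-b<Q$.
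\end{proof}

\end{document}
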